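\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem*{mainthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}
\newcommand\PP{\mathbb P}
\newcommand\QQ{\mathbb Q}
\newcommand\ZZ{\mathbb Z}
\newcommand\CC{\mathbb C}
\newcommand\cO{\mathcal O}
\newcommand\cS{\mathcal S}
\newcommand\cH{\mathcal H}
\newcommand\cX{\mathcal X}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\trd}{trd}
\DeclareMathOperator{\nrd}{nrd}
\begin{document}
\title[Rigid Calabi--Yau threefolds of small level]
{Rigid Calabi--Yau threefolds of level seven and of other small levels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

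The middle cohomology of a rigid Calabi--Yau threefold over $\QQ$ is the
Galois representation of a weight four newform with rational
coefficients (see \cite{GY}). Mazur and van Straten asked the converse
question: which rational newforms come from Calabi--Yau varieties? In
weight three Elkies and Sch\"utt (\cite{ES}) found a K3 surface for
every known form. In weight four there are gaps at the very beginning of
the tables.

Schoen's fiber products (\cite{Schoen}) give rigid threefolds of levels
$5$, $6$, $8$ and $9$. Sch\"utt (\cite{Schuett}) obtained the levels
$10$, $17$, $21$ and $73$ from twisted fiber products, many more
examples are collected in Meyer's book \cite{Meyer}, and Logan
(\cite{Logan}) added level $13$. To our knowledge no projective rigid
Calabi--Yau threefold has been published for the newform
\[
q-q^{2}-2q^{3}-7q^{4}+16q^{5}+\dots
\]
of level $7$, which is the first gap. The Kuga--Sato threefold of
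$\Gamma_{1}(7)$ has geometric genus three. The fiber square of the
rational elliptic surface of $\Gamma_{0}(7)$ contains products of
cuspidal fibers. Such products have analytic small resolutions
(\cite{KK}), but these need not be projective.

We will fill this gap, together with several later ones. By a
Calabi--Yau threefold we always mean a smooth projective threefold with
trivial canonical bundle and $H^{1}(\cO)=0$.

\begin{mainthm}
For each of the levels
\[
5,\ 6,\ 7,\ 10,\ 13,\ 17,\ 19,\ 21,\ 22,\ 23,\ 34,\ 35,\ 38,\ 39
\]
there is a simply connected rigid Calabi--Yau threefold over $\QQ$ whose
newform has exactly this level. In particular every weight four newform
with rational coefficients and prime level less than $53$ is the newform
of a rigid Calabi--Yau threefold over $\QQ$.
\end{mainthm}

Among the prime levels we know of no earlier such threefold for $7$,
$19$ and $23$. The method gives a finite list, and the question of Mazur
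and van Straten for arbitrary level remains open.

The threefolds are total spaces of universal families of K3 surfaces of
Picard number $19$. These families were studied by Dolgachev
(\cite{Dolgachev}) over modular curves and by Elkies (\cite{Elkies})
over Shimura curves. The closest earlier work is that of Doran, Harder,
Novoseltsev and Thompson (\cite{DHNT}). In the case of modular curves
they showed that such a K3 fibration is determined by its period map,
restricted the possible lattices by computing the geometric genus, and
constructed Calabi--Yau threefolds for small lattices by pulling back
explicit pencils. The first two of these ideas reappear in
sections~\ref{sec:families} and~\ref{sec:forms}. The main difficulty is
to find a model which is smooth, projective and defined over $\QQ$. We
do not resolve any equation. Instead we smooth a minimal model by the
theorem of Namikawa and Steenbrink and show that the smoothing is
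birational to the model we started with, which therefore had no
singularities.

\section{Universal K3 surfaces of Picard number $19$}
\label{sec:families}

Let $n=DN\ge5$ be squarefree, where $D$ has an even number of prime
factors ($D=1$ is allowed). Let $B$ be the quaternion algebra over $\QQ$
of discriminant $D$, let $R\subset B$ be an Eichler order of level $N$,
and let $R^{\vee}$ be its dual with respect to the reduced trace. We
denote by $X_{0}^{D}(N)$ the associated complete modular or Shimura
curve and by $w_{d}$, for $d\mid n$, the Atkin--Lehner elements. For the
standard facts about these objects we refer to \cite{Voight,Ogg}.

The lattice
\[
T=\{x\in R^{\vee}:\trd x=0\},\qquad x\cdot x=-2n\nrd x,
\]
is even of signature $(2,1)$. For $D=1$ it is $U\oplus\langle2N\rangle$.
The discriminant group $T^{\vee}/T$ is cyclic of order $2n$. The group
$SO(T)$ is the normalizer of $R$ modulo $\QQ^{*}$, acting by
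conjugation. Units of $R$ act trivially on $T^{\vee}/T$, while $w_{p}$
acts as $-1$ on its $p$--part and trivially on the rest. Hence the
kernel of $O(T)\to O(T^{\vee}/T)$ is
\[
\Gamma=\{\gamma,\ -w_{n}\gamma\ :\ \gamma\in R^{*}/\pm1\},
\]
where the sign in front of $w_{n}$ stands for $-\mathrm{id}_{T}$. The
period domain of $T$ is $\CC\setminus\mathbb R$. As $R$ has units of
norm $-1$, the quotient by $\Gamma$ is connected. Its compactification
is $X_{0}^{D}(N)/w_{n}$.

Put
\begin{gather*}
\kappa=\prod_{p\mid D}(p-1)\prod_{p\mid N}(p+1),\\
e_{2}=\prod_{p\mid D}\bigl(1-(\tfrac{-4}p)\bigr)
      \prod_{p\mid N}\bigl(1+(\tfrac{-4}p)\bigr),\quad
e_{3}=\prod_{p\mid D}\bigl(1-(\tfrac{-3}p)\bigr)
      \prod_{p\mid N}\bigl(1+(\tfrac{-3}p)\bigr),
\end{gather*}
and let $\nu$ be the class number $h(-4n)$, increased by $h(-n)$ if
$n\equiv3\pmod4$. The curve $X_{0}^{D}(N)$ has hyperbolic area
$\pi\kappa/3$ and $e_{m}$ elliptic points of order $m$. The involution
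$w_{n}$ has $\nu$ fixed points. They have complex multiplication by
$\QQ(\sqrt{-n})$, so none of them is an elliptic point or a cusp. Thus
$X_{0}^{D}(N)/w_{n}$ has the following special points:
\begin{itemize}
\item $\nu$ \emph{reflection points}. Here the stabilizer in $\Gamma$ is
generated by $-w$ with $w^{2}=-n$, which is the reflection in the root
$w/n\in T$. These are the only periods orthogonal to a root of $T$.
\item $e_{m}/2$ \emph{points of order $m$}, for $m=2,3$. Here the
stabilizer is generated by a rotation of order $m$ in $SO(T)$.
\item the \emph{cusps}, which occur only for $D=1$ and have unipotent
monodromy.
\end{itemize}

By \cite[\S1.14]{Nikulin} the lattice $T$ embeds primitively into the K3
lattice. Its orthogonal complement $M$ has signature $(1,18)$ and a
unique primitive embedding, and both $O(T)$ and $O(M)$ surject onto the
isometry group of the discriminant form. Fix $h\in M$ of positive square
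and not orthogonal to any root of $M$. An $M$--polarized K3 surface is a
K3 surface with a primitive embedding of $M$ into its Picard group such
that $h$ is ample. These surfaces form a smooth Deligne--Mumford stack
over $\QQ$ (\cite{Dolgachev,Achter}). By the Torelli theorem its complex
points form a dense open part of $(\CC\setminus\mathbb R)/\Gamma$, and
the automorphism groups are the stabilizers in $\Gamma$. Since
$-1\notin\Gamma$, the generic automorphism group is trivial.

We obtain a smooth projective curve $C$ over $\QQ$, with
$C_{\CC}=X_{0}^{D}(N)/w_{n}$, and a K3 surface $S$ over $K=\QQ(C)$ whose
geometric Picard group is $M$, with trivial Galois action. The generic
fiber of any non--isotrivial family of $M$--polarized K3 surfaces over a
curve is the pullback of $S$ by the period map.

\begin{theorem}\label{thm:main}
The total space of $S$ is birational over $\CC$ to a Calabi--Yau
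threefold if and only if $(D,N)$ appears in table~\ref{tab}. In these
cases $S$ is the generic fiber of a morphism $X\to C$ over $\QQ$, where
$X$ is a simply connected rigid Calabi--Yau threefold. The Picard number
$h^{11}$ of $X$ and the level of its newform are those given in the
table.
\end{theorem}

\begin{table}[htp]
\centering\def\arraystretch{1.15}
\(
\begin{array}{|c|c||c|c|c|c||c|c|}
\hline
D&N&\kappa&e_{2}&e_{3}&\nu&\text{level}&h^{11}\\ \hline\hline
1&10&18&2&0&2&5&52\\
1&13&14&2&2&2&13&49\\
1&14&24&0&0&4&7&50\\
1&15&24&0&0&4&5&52\\
1&17&18&2&0&4&17&48\\
1&19&20&0&2&4&19&45\\
1&23&24&0&0&6&23&44\\ \hline
6&5&12&4&0&4&6&40\\
6&7&16&0&4&4&6&30\\
6&11&24&0&0&8&6&20\\
10&3&16&0&4&4&10&30\\ \hline
21&1&12&4&0&4&21&40\\
22&1&10&2&4&2&22&40\\
34&1&16&0&4&4&34&30\\
35&1&24&0&0&8&35&20\\
38&1&18&2&0&6&38&30\\
39&1&24&0&0&8&39&20\\ \hline
\end{array}
\)\\[2mm]
\caption{}
\label{tab}
\end{table}

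According to \cite{LMFDB} there are six weight four newforms with
rational coefficients and prime level less than $53$, one for each of
the levels $5$, $7$, $13$, $17$, $19$, $23$. So the theorem in the
introduction follows from Theorem~\ref{thm:main}, which in turn is the
combination of Propositions~\ref{prop:list}, \ref{prop:model},
\ref{prop:smooth} and~\ref{prop:form}.

\section{Holomorphic three--forms}
\label{sec:forms}

In this section we work over $\CC$ and explain where the table comes
from.

\begin{prop}\label{prop:list}
A smooth projective model of the total space of $S$ has $h^{1,0}=0$ and
$h^{3,0}=1$ exactly for the pairs $(D,N)$ in table~\ref{tab}.
\end{prop}

For $\tau$ in the upper half plane let $\omega$ be the two--form on the
corresponding marked K3 surface whose class is
\[
\begin{pmatrix}\tau&-\tau^{2}\\1&-\tau\end{pmatrix}\in
T\otimes\CC\subset B\otimes\CC=M_{2}(\CC).
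\]
The integral of $\omega\wedge\bar\omega$ is a constant multiple of
$(\operatorname{Im}\tau)^{2}$. Under elements of $B$ of positive norm
$\omega$ transforms like $d\tau$, and $-\mathrm{id}_{T}$ changes its
sign.

Let $t$ be a local coordinate at a point $c\in C$. Put $\mu(c)=1/m$ if
$c$ is a point of order $m$, and $\mu(c)=0$ otherwise. If $c$ is not a
cusp we multiply $\omega$ by a unit so that it becomes an eigenvector of
the stabilizer. If $c$ is a cusp we move it to $\tau=\infty$. By the
transformation rule above, $t^{-\mu(c)}\omega$ is then single valued
near $c$. We write
\[
\theta_{c}=t^{-\mu(c)}\,\omega\wedge dt .
\]

\begin{lemma}\label{lem:degree}
Let $g:C'\to C$ be a covering of smooth projective curves of degree $e$,
with ramification indices $e_{x}$, and let $Y$ be a smooth projective
model of the pullback of $S$. Then
$H^{0}(K_{Y})=H^{0}(K_{C'}\otimes\cH_{g})$ for a line bundle $\cH_{g}$
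of degree
\[
\deg\cH_{g}=\frac{e\kappa}{12}+\sum_{x\in C'}\{e_{x}\,\mu(g(x))\},
\]
where the braces denote the fractional part. For $g=\mathrm{id}$ the
sheaf $K_{C}\otimes\cH_{g}$ is generated at $c$ by $\theta_{c}$.
\end{lemma}

\begin{proof}
A rational three--form on $Y$ is holomorphic if and only if it is square
integrable. Let $z$ be a local coordinate at $x$ and let
$\alpha=\{e_{x}\mu(g(x))\}$. Near $x$, a three--form that is regular on
the generic fiber equals $\phi(z)z^{-\alpha}\omega\wedge dz$ with $\phi$
meromorphic. The norm of $\omega$ is bounded from below and grows at
most logarithmically. As $0\le\alpha<1$, the form is square integrable
exactly when $\phi$ is holomorphic. So we take for $\cH_{g}$ the
extension of the Hodge bundle generated by the forms
$z^{-\alpha}\omega$. Its degree is the sum of the exponents $\alpha$ and
of the integral of the Chern form of the metric
$(\operatorname{Im}\tau)^{2}$. This integral is the hyperbolic area
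divided by $2\pi$, that is $e\kappa/12$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:list}]
The general fiber is simply connected, so $h^{1,0}$ is the genus of $C$.
If this genus is zero, Lemma~\ref{lem:degree} shows that $h^{3,0}=1$ is
equivalent to $\deg\cH_{\mathrm{id}}=2$, that is to
\begin{equation}\label{eq:24}
\kappa+3e_{2}+2e_{3}=24 .
\end{equation}
Apart from the pairs in the table, the inequality $\kappa\le24$ allows
only
\begin{gather*}
(1,5),\ (1,6),\ (1,7),\ (1,11),\ (6,1),\ (10,1),\ (14,1),\ (15,1),\
(26,1),\\
(14,3),\ (15,2),\qquad (33,1),\ (46,1).
\end{gather*}
The left hand side of \eqref{eq:24} is $12$ for the first nine of these,
$24$ for the next two and $36$ for the last two. It is $24$ for all
pairs in the table.

The genus of $X_{0}^{D}(N)$ is
$g_{0}=1+\kappa/12-e_{2}/4-e_{3}/3-e_{\infty}/2$, where $e_{\infty}$ is
the number of cusps, and $C$ is rational exactly when $\nu=2g_{0}+2$.
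This holds in each row of the table. For $(14,3)$ and $(15,2)$ we have
$g_{0}=3$ and $\nu=4$.
\end{proof}

\section{Special fibers}
\label{sec:fibers}

In this section we determine the components that the fibers of a minimal
model must have. A prime divisor lying over $c\in C$, on some normal
model of the total space, will be called \emph{crepant} if $\theta_{c}$
does not vanish along it. We identify divisors defining the same
valuation. The form $\theta_{c}$ is regular on all smooth models, so a
model with terminal singularities, proper over a neighborhood of $c$,
contains every crepant divisor over $c$.

\begin{prop}\label{prop:fibers}
The number of crepant divisors over $c$ is $11$ at a point of order two,
$6$ at a point of order three, $N+2$ at a cusp, and $1$ at any other
point. At least one of them has multiplicity one in the fiber. If
$c\in C(\bar\QQ)$, each of them is fixed by $\Gal(\bar\QQ/\QQ(c))$.
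\end{prop}

Suppose first that $c$ is the image of a point $\tau$ with stabilizer
$G\subset\Gamma$. The surface $S$ does not change if we replace $h$ by
another class in its ample cone. We may therefore assume that every root
of the K3 lattice orthogonal to both $h$ and the period $\tau$ lies in
$T$. Over a small disc $\Delta$ around $\tau$ take the family of marked
K3 surfaces on which $h$ is nef, and contract the curves orthogonal to
$h$. We get a projective family $\cS\to\Delta$ with central fiber
$S_{0}$. By the Torelli theorem $G$ acts on $\cS$, and $\cS/G$ is a model
of our fibration over $\Delta/G$.

\subsection{Ordinary points and reflection points}
If $G$ is trivial then $S_{0}$ is smooth, and it is the only crepant
divisor.

At a reflection point $S_{0}$ has one node, which comes from the root
$\delta\in T$. The reflection acts trivially on $\delta^{\perp}$, hence
trivially on $S_{0}$. Consequently the central fiber of
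$\cS/G\to\Delta/G$ is again $S_{0}$, with multiplicity one. So $\cS/G$
is terminal and $\theta_{c}$ generates its canonical sheaf. Again there
is exactly one crepant divisor.

\subsection{Points of order $m$}
Here $S_{0}$ is smooth of Picard number $20$. Its Picard group contains
$M\oplus\ZZ v$ with finite index, where $v$ is a primitive vector on the
axis of the rotation. A generator $\sigma$ of $G$ acts trivially on
$\Pic S_{0}$. It multiplies $\omega$ and a suitable coordinate $s$ on
$\Delta$ by the same primitive $m$--th root of unity $\zeta$. The fixed
locus of such an automorphism consists of ten disjoint smooth rational
curves if $m=2$ (\cite{Nikulin2}), and of six such curves and nine
points if $m=3$ (\cite{AS}).

With $t=s^{m}$ we have $\theta_{c}=m\,s^{m-2}\omega\wedge ds$. Along a
fixed curve there are local coordinates $(x,y,s)$ in which $\sigma$ acts
as $(1,\zeta,\zeta)$. Blow up the fixed curves in $\cS$ and divide by
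$G$. The quotient is smooth along the exceptional divisors. In the
coordinates $(x,y/s,t)$ on the quotient, $\theta_{c}$ is a unit times
\[
dx\wedge d(y/s)\wedge dt .
\]
So every fixed curve gives a crepant divisor of multiplicity one. The
isolated fixed points give terminal singularities $\frac13(1,1,2)$. The
only other component of the fiber is the image of $S_{0}$, and
$\theta_{c}$ vanishes on it to order $m-2$. This gives $11$ crepant
divisors for $m=2$ and $6$ for $m=3$.

Now take for $t$ a uniformizer defined over $\QQ(c)$, and let
$\Gal(\bar\QQ/\QQ(c))$ act on the coefficients of $\bar\QQ((s))$. Over
this field the polarized surface $(S,h)$ has good reduction. Its smooth
polarized model is unique by the theorem of Matsusaka and Mumford, so
the Galois group acts on it and permutes the fixed curves of $\sigma$ in
$S_{0}$. A smooth rational curve on a K3 surface is determined by its
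class. It is thus enough to show that the action on $\Pic S_{0}$ is
trivial.

The action on $M$ is trivial, so an element acting non--trivially would
be the reflection in $v$. The cyclic group
$\Pic S_{0}/(M\oplus\ZZ v)$ would then be killed by $2$, and comparing
discriminants we would get
\[
4n\le 2n\,|v\cdot v|\le4\,|\operatorname{disc}\Pic S_{0}| .
\]
On the other hand $\sigma$ acts trivially on the discriminant group of
the transcendental lattice $T_{0}$ of $S_{0}$, which means that
$(1-\sigma)T_{0}^{\vee}\subset T_{0}$. Hence
$|\operatorname{disc}\Pic S_{0}|\le\det(1-\sigma\,|\,T_{0})\le4$. This
contradicts $n\ge5$.

\subsection{Cusps}
Now $D=1$ and $M=U\oplus E_{8}\oplus E_{8}\oplus\langle-2N\rangle$, with
$E_{8}$ negative definite. An isometry of $M$ preserving the ample cone
of $S$ changes the marking. It therefore induces an automorphism of $C$
together with a birational automorphism of the total space, both defined
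over $\QQ$. Every isometry of the discriminant form lifts to $M$, and up
to sign and reflections in roots the lift preserves the ample cone. So
all Atkin--Lehner involutions arise in this way. They permute the cusps
transitively, and it suffices to treat one rational cusp.

The summand $U\oplus E_{8}\oplus E_{8}$ gives an elliptic fibration on
$S$ with a section and two fibers of type $II^{*}$. All of these are
defined over $K$, because the Galois action on $M$ is trivial. This
leads to Inose's equation
\begin{equation}\label{eq:inose}
y^{2}=x^{3}+ax+b+u+v,\qquad uv=d,\qquad a,b,d\in K .
\end{equation}
By \cite{Inose,CD} the coefficients satisfy
\begin{equation}\label{eq:J}
-\frac{a^{3}}{27d}=JJ',\qquad \frac{b^{2}}{4d}=(J-1)(J'-1),
\end{equation}
where $1728J$ and $1728J'$ are the $j$--invariants of the two
$N$--isogenous elliptic curves attached to a point of $C$. We choose the
cusp at which $J$ and $J'$ have poles of orders $1$ and $N$. It is the
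only pole of order $N$ of $J+J'\in K$, so it is rational. Let $t\in K$
be a uniformizer there.

By \eqref{eq:J} the function $a^{3}/b^{2}$ takes the value $-27/4$ at
$t=0$. After scaling $(a,b,d)$ by
$(\lambda^{4},\lambda^{6},\lambda^{12})$, with $\lambda\in K^{*}$, the
pair $(\ord a,\ord b)$ is therefore $(0,0)$ or $(2,3)$. Put
$\omega_{0}=dx\wedge du/(yu)$.

In the first case $d(0)=0$, and at $t=0$ the cubic $x^{3}+ax+b$ has a
double root $x_{0}$ and a different simple root. For
$|t|\ll\epsilon'\ll\epsilon^{2}\ll1$ the torus $|x-x_{0}|=\epsilon$,
$|u|=\epsilon'$ lifts to a monodromy invariant cycle on the surface. The
period of $\omega_{0}$ over it is holomorphic in $t$, and by the residue
theorem it is non--zero at $t=0$. The second case is the quadratic twist
by $t$ of an equation of the first kind. There $\omega_{0}$ would have a
period equal to a unit times $t^{-1/2}$, which is impossible since the
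monodromy is unipotent. So we are in the first case. The periods of
$\omega$ over invariant cycles are constant, hence $\omega_{0}/\omega$
is a unit, and we may replace $\theta_{c}$ by $\omega_{0}\wedge dt$.
Moreover \eqref{eq:J} gives
\begin{equation}\label{eq:orders}
\ord d=N+1,\qquad \ord(4a^{3}+27b^{2})=\ord\bigl(108d(1-J-J')\bigr)=1 .
\end{equation}

Near $t=0$ let $\Sigma$ be the minimal resolution of the conic bundle
that compactifies $uv=d(t)$. Its fiber over $t=0$ is a chain of $N+2$
rational curves. The two ends $u=0$ and $v=0$ are defined over $\QQ$,
hence so is every curve of the chain. Equation \eqref{eq:inose} defines
a Weierstrass model $W\to\Sigma$, and $\omega_{0}\wedge dt$ generates its
canonical sheaf. Near the two sections at infinity, with $z=1/u$ or
$z=1/v$, the equation of $W$ is
$y^{2}=x^{3}+az^{4}x+(\text{unit})\cdot z^{5}$. At all other points of
$\Sigma$ the elliptic fiber is smooth or nodal, because $a$ is a unit.
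Thus $W$ has compound Du Val singularities, and a crepant exceptional
divisor over $W$ must be centered on a curve of singular points
(\cite[\S5.3]{KM}).

No such curve lies over $t=0$. Indeed, it would dominate a curve of the
chain, along which the discriminant
\[
(4a^{3}+27b^{2})+27(u+v)(2b+u+v)
\]
would vanish at least twice. The discriminant does not vanish
identically on the two end curves. Along an inner curve the first
summand has order one and constant leading coefficient, by
\eqref{eq:orders}. The second summand has positive order and
non--constant leading coefficient. So the discriminant has order one.

The crepant divisors are therefore the preimages in $W$ of the $N+2$
curves of the chain. They are geometrically irreducible, reduced and
defined over $\QQ$. This completes the proof of
Proposition~\ref{prop:fibers}.

\section{Minimal models over $\QQ$}
\label{sec:model}

From now on $(D,N)$ is one of the pairs in table~\ref{tab}. In this
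section we construct the threefold $X$, for the moment allowing it to be
singular.

\begin{prop}\label{prop:model}
The surface $S$ is the generic fiber of a projective morphism
$\pi:X\to C$ over $\QQ$ such that $X_{\CC}$ is $\QQ$--factorial and
terminal, $K_{X}$ is trivial and $H^{1}(\cO_{X})=0$. The components of
the fibers of $\pi$ are the crepant divisors, and the Picard number of
$X_{\CC}$ is the number $h^{11}$ of table~\ref{tab}.
\end{prop}

\begin{proof}
Start with a smooth projective model over $\QQ$ and run the minimal
model program over $C$. For threefolds this works over any field of
characteristic zero (see \cite[\S2.2]{KM}). We obtain a terminal
threefold $X$ with generic fiber $S$ such that $K_{X}$ is $\pi$--nef and
every Weil divisor defined over $\QQ$ is $\QQ$--Cartier. Terminal
singularities are rational, so $H^{1}(\cO_{X})=0$ by
Proposition~\ref{prop:list}.

The line bundle $K_{C}\otimes\cH_{\mathrm{id}}$ is trivial. Its
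generator is a three--form $\theta$ which agrees up to a unit with
$\theta_{c}$ for every $c$. The divisor of $\theta$ on $X_{\CC}$ is
vertical and $\pi$--nef. By Zariski's lemma, applied to a general
hyperplane section, it is a rational combination of whole fibers. Every
fiber contains a crepant divisor by Proposition~\ref{prop:fibers}, so
this combination is zero. Hence $K_{X}$ is trivial and all components of
fibers are crepant.

The class group of $X_{\CC}$ is spanned over $\QQ$ by components of
fibers over points of $C(\bar\QQ)$ and by closures of divisors on $S$.
Indeed, the Galois action on $M$ is trivial, so every class in $M$ has a
multiple represented by a divisor over $K$. These closures are defined
over $\QQ$ and thus $\QQ$--Cartier. If $F$ is a component of a fiber,
the sum of its distinct Galois conjugates is $\QQ$--Cartier. By
Proposition~\ref{prop:fibers} these conjugates lie in different fibers.
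They are disjoint, so $F$ is $\QQ$--Cartier as well. This shows that
$X_{\CC}$ is $\QQ$--factorial.

Finally, the Picard number is $1+19$ plus the number of superfluous
fiber components, that is
\[
20+10\cdot\frac{e_{2}}2+5\cdot\frac{e_{3}}2+(N+1)\cdot\frac{e_{\infty}}2 .
\]
Here $e_{\infty}$ is the number of divisors of $N$ if $D=1$, and zero
otherwise.
\end{proof}

\section{Smoothing and rigidity}
\label{sec:smooth}

In this section we use deformations to show that $X$ has no singular
points. We work over $\CC$.

\begin{prop}\label{prop:smooth}
The threefold $X$ is smooth, rigid and simply connected.
\end{prop}

We need two results from the literature. Namikawa and Steenbrink
(\cite[Theorem~1.3]{NS}) proved that a $\QQ$--factorial projective
threefold with trivial canonical bundle, $H^{1}(\cO)=0$ and only
isolated rational hypersurface singularities can be deformed to a smooth
one. This applies to $X$, as Gorenstein terminal threefold singularities
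are of this type. By \cite{Kollar}, birational projective
$\QQ$--factorial terminal threefolds with nef canonical class are
connected by flops and have the same analytic singularities.

\begin{lemma}\label{lem:def}
Let $\cX\to\Delta$ be a flat deformation of $X$ over a disc. Then every
smooth fiber $X_{s}$ with $s$ close to $0$ is a Calabi--Yau threefold
birational to $X$.
\end{lemma}

\begin{proof}
By Serre duality $H^{2}(\cO_{X})=0$. After shrinking $\Delta$, line
bundles on $X$ therefore extend to $\cX$, and the extension is unique
because $H^{1}(\cO_{X})=0$. In particular $X_{s}$ is a Calabi--Yau
threefold.

Let $F$ be a general fiber of $\pi$. From
$H^{1}(\cO_{X})=H^{1}(\cO_{F})=0$ we get $H^{1}(\cO_{X}(F))=0$, so both
sections of $\cO_{X}(F)$ extend. They define a morphism
$\cX\to\PP^{1}\times\Delta$ that is smooth along $F$. Hence $X_{s}$ has a
fibration $\pi_{s}$ whose fibers near $F$ are K3 surfaces. Their second
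cohomology contains $M$ as a primitive sublattice. Every class in $M$
has a multiple that comes from a line bundle on $X$, and so from a line
bundle on $X_{s}$. Thus the classes in $M$ are algebraic and invariant
under the whole monodromy of $\pi_{s}$. For small $s$ the class $h$
stays ample on the general fiber and the period map stays non--constant.
It follows that the generic fiber of $\pi_{s}$ is the pullback of $S$ by
a covering $g:\PP^{1}\to C$. We have to show that its degree $e$ is one.

Since $h^{3,0}(X_{s})=1$, Lemma~\ref{lem:degree} gives
\begin{equation}\label{eq:cover}
\frac{e\kappa}{12}+\sum_{x}\{e_{x}\,\mu(g(x))\}=2 .
\end{equation}
If $\kappa>12$ this forces $e=1$. In the three remaining rows of the
table it gives $e\le2$, so assume that $e=2$.

For $(22,1)$ the first term of \eqref{eq:cover} is $5/3$, and each of
the two points of order three contributes $2/3$ to the sum. This is
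impossible.

For $(6,5)$ and $(21,1)$ the sum must vanish, so $g$ is branched exactly
at the two points of order two. By section~\ref{sec:fibers} the pullback
then has, near each point of $\PP^{1}$, a terminal model whose fiber is
a smooth or nodal K3 surface. The three--form of $X_{s}$ vanishes on no
divisor of $X_{s}$, so every fiber component of $\pi_{s}$ appears on
these models. Hence all fibers of $\pi_{s}$ are irreducible. On the
other hand $\pi$ has a reducible fiber. A multiple of one of its
components is a line bundle $L$ that is trivial on $F$ and satisfies
$L^{2}\cdot H<0$ for an ample $H$. Both properties pass to the extension
of $L$ to $X_{s}$. By the first one this extension is a combination of
fibers of $\pi_{s}$, which contradicts the second.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:smooth}]
Take a smoothing of $X$. By Lemma~\ref{lem:def} its general fiber is a
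smooth minimal model birational to $X$. The two threefolds have the same
singularities, so $X$ is smooth.

By the Bogomolov--Tian--Todorov theorem every first order deformation of
$X$ extends over a disc. For each fiber $X_{s}$ of such a family, a
birational map $X\dashrightarrow X_{s}$ induces a linear map
$H^{3}(X,\QQ)\to H^{3}(X_{s},\QQ)$ carrying $H^{3,0}(X)$ onto
$H^{3,0}(X_{s})$. Consequently the line $H^{3,0}(X_{s})$ takes only
countably many values in $H^{3}(X,\CC)$, and it is constant. Its
derivative is given by the isomorphism
$H^{1}(\mathcal T_{X})\cong\operatorname{Hom}(H^{3,0}(X),H^{2,1}(X))$.
Therefore $H^{1}(\mathcal T_{X})=0$.

The base and the general fiber of $\pi$ are simply connected, and by
Proposition~\ref{prop:fibers} every fiber has a component of
multiplicity one. So $X$ is simply connected.
\end{proof}

\section{The newforms}
\label{sec:newforms}

It remains to identify the Galois representation on $H^{3}$. For a
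weight four newform $f=\sum a_{k}q^{k}$ we denote by $V_{f}$ the
$\ell$--adic representation on which the geometric Frobenius at a good
prime $p$ has trace $a_{p}$.

\begin{prop}\label{prop:form}
We have $H^{3}(X_{\bar\QQ},\QQ_{\ell})\cong V_{f}$ for a newform $f$ with
rational coefficients whose level is given in table~\ref{tab}.
\end{prop}

Over an open subset $j:C^{0}\hookrightarrow C$ let $\mathbb T$ be the
orthogonal complement of $M$ in $R^{2}\pi_{*}\QQ_{\ell}$. We use the
fact that the period map of K3 surfaces is defined over $\QQ$
(\cite{Rizov}, \cite[\S5]{MP}, and \cite{Achter} for lattice
polarizations). Precisely, the double covering of the moduli stack that
trivializes the determinant of $\mathbb T(1)$ is an open part of the
canonical model of the Shimura variety of $SO(T)$, with the discriminant
kernel as level, and $\mathbb T(1)$ pulls back to the $\ell$--adic local
system attached to the representation $T$.

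In our case $SO(T\otimes\QQ)=B^{*}/\QQ^{*}$, the discriminant kernel is
the image of $(R\otimes\hat\ZZ)^{*}$, and $T\otimes\QQ$ is the adjoint
representation. So the double covering is $X_{0}^{D}(N)$ with its usual
model over $\QQ$, and $\mathbb T$ pulls back to the local system of
weight four forms. By \cite{Deligne} for $D=1$, and by \cite{Ohta} and
the Jacquet--Langlands correspondence for $D>1$, the parabolic
cohomology of this local system becomes over $\bar\QQ_{\ell}$ a sum of
representations $V_{f}$. Here $f$ runs over the newforms of the levels
$DN'$ with $N'\mid N$, and $V_{f}$ occurs once for every divisor of
$N/N'$.

\begin{proof}[Proof of Proposition~\ref{prop:form}]
The group $\Gamma$ contains $-w_{n}$. Hence
$H^{1}(C_{\bar\QQ},j_{*}\mathbb T)$ is the $(-1)$--eigenspace of $w_{n}$
on the parabolic cohomology. In the same way the holomorphic
three--forms on $X$ are the forms $\Phi(\tau)\,\omega\wedge d\tau$, where
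$\Phi$ is a weight four cusp form on $X_{0}^{D}(N)$ with
$\Phi|w_{n}=-\Phi$. As $h^{3,0}(X)=1$, the Eichler--Shimura isomorphism
shows that the eigenspace has dimension two. It is defined over $\QQ$ in
singular cohomology and stable under the Hecke operators prime to $n$.
So it equals $V_{f}$ for a single newform $f$ with rational
coefficients. By the decomposition theorem it is a subquotient of
$H^{3}(X_{\bar\QQ},\QQ_{\ell})$, and since $X$ is rigid it is the whole
group.

If $N=1$, the level of $f$ can only be $D$. If $D=1$ and $N$ is prime,
the level is $N$, because there are no weight four cusp forms of level
one. The remaining pairs are
\[
(1,10),\ (1,14),\ (1,15),\ (6,5),\ (6,7),\ (6,11),\ (10,3).
\]
For these we write $n=n'p$ with $p\mid N$ prime and
$n'=5,7,5,6,6,6,10$ respectively. There is a weight four newform $f'$ of
level $n'$. It occurs twice in level $n$, and $w_{n}$ interchanges the
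lines spanned by $f'(\tau)$ and $f'(p\tau)$. So $f'$ contributes to the
$(-1)$--eigenspace, and $f=f'$.
\end{proof}

\begin{example}
The threefold of level $7$ belongs to $(D,N)=(1,14)$. It is fibered over
$X_{0}(14)/w_{14}$ in the surfaces \eqref{eq:inose} attached to pairs of
$14$--isogenous elliptic curves. The fibers over the two cusps have $16$
components each, and all other fibers are irreducible. Thus
$h^{11}=50$, and the Euler number is $100$. The newform of level $7$
enters as an oldform of level $14$.
\end{example}

\begin{example}
For $(6,11)$, $(35,1)$ and $(39,1)$ the only special points are the
eight reflection points, and the singular fibers are eight K3 surfaces
with one node each. The Euler number is therefore $2\cdot24-8=40$.
Together with $h^{11}=20$ this confirms that $h^{12}=0$.
\end{example}

\begin{thebibliography}{99}

\bibitem{Achter} J.~D. Achter, \emph{Arithmetic occult period maps},
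Algebr. Geom. \textbf{7} (2020).

\bibitem{AS} M. Artebani, A. Sarti, \emph{Non-symplectic automorphisms
of order 3 on K3 surfaces}, Math. Ann. \textbf{342} (2008).

\bibitem{CD} A. Clingher, C.~F. Doran, \emph{Modular invariants for
lattice polarized K3 surfaces}, Michigan Math. J. \textbf{55} (2007).

\bibitem{Deligne} P. Deligne, \emph{Formes modulaires et
repr\'esentations $\ell$-adiques}, S\'eminaire Bourbaki 1968/69,
exp.~355.

\bibitem{Dolgachev} I. Dolgachev, \emph{Mirror symmetry for lattice
polarized K3 surfaces}, J. Math. Sci. \textbf{81} (1996).

\bibitem{DHNT} C.~F. Doran, A. Harder, A.~Y. Novoseltsev, A. Thompson,
\emph{Calabi--Yau threefolds fibred by high rank lattice polarized K3
surfaces}, Math. Z. \textbf{294} (2020).

\bibitem{Elkies} N.~D. Elkies, \emph{Shimura curve computations via K3
surfaces of N\'eron--Severi rank at least 19}, in: Algorithmic Number
Theory (ANTS VIII), Springer, 2008.

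\bibitem{ES} N.~D. Elkies, M. Sch\"utt, \emph{Modular forms and K3
surfaces}, Adv. Math. \textbf{240} (2013).

\bibitem{GY} F.~Q. Gouv\^ea, N. Yui, \emph{Rigid Calabi--Yau threefolds
over $\QQ$ are modular}, Expo. Math. \textbf{29} (2011).

\bibitem{Inose} H. Inose, \emph{Defining equations of singular K3
surfaces and a notion of isogeny}, in: Proceedings of the International
Symposium on Algebraic Geometry (Kyoto, 1977), Kinokuniya, 1978.

\bibitem{KK} G. Kapustka, M. Kapustka, \emph{Fiber products of elliptic
surfaces with section and associated Kummer fibrations}, Internat. J.
Math. \textbf{20} (2009).

\bibitem{Kollar} J. Koll\'ar, \emph{Flops}, Nagoya Math. J.
\textbf{113} (1989).

\bibitem{KM} J. Koll\'ar, S. Mori, \emph{Birational geometry of
algebraic varieties}, Cambridge University Press, 1998.

\bibitem{LMFDB} The LMFDB Collaboration, \emph{The $L$-functions and
modular forms database}, \texttt{https://www.lmfdb.org}.

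\bibitem{Logan} A. Logan, \emph{New realizations of modular forms in
Calabi--Yau threefolds arising from $\phi^{4}$ theory}, J. Number Theory
\textbf{184} (2018).

\bibitem{MP} K. Madapusi Pera, \emph{The Tate conjecture for K3 surfaces
in odd characteristic}, Invent. Math. \textbf{201} (2015).

\bibitem{Meyer} C. Meyer, \emph{Modular Calabi--Yau threefolds}, Fields
Institute Monographs 22, American Mathematical Society, 2005.

\bibitem{NS} Y. Namikawa, J.~H.~M. Steenbrink, \emph{Global smoothing of
Calabi--Yau threefolds}, Invent. Math. \textbf{122} (1995).

\bibitem{Nikulin} V.~V. Nikulin, \emph{Integral symmetric bilinear forms
and some of their applications}, Math. USSR Izv. \textbf{14} (1980).

\bibitem{Nikulin2} V.~V. Nikulin, \emph{Factor groups of groups of
automorphisms of hyperbolic forms with respect to subgroups generated by
2-reflections}, J. Soviet Math. \textbf{22} (1983).

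\bibitem{Ogg} A.~P. Ogg, \emph{Real points on Shimura curves}, in:
Arithmetic and Geometry~I, Progr. Math. 35, Birkh\"auser, 1983.

\bibitem{Ohta} M. Ohta, \emph{On $\ell$-adic representations attached to
automorphic forms}, Japan. J. Math. \textbf{8} (1982).

\bibitem{Rizov} J. Rizov, \emph{Kuga--Satake abelian varieties of K3
surfaces in mixed characteristic}, J. Reine Angew. Math. \textbf{648}
(2010).

\bibitem{Schoen} C. Schoen, \emph{On fiber products of rational elliptic
surfaces with section}, Math. Z. \textbf{197} (1988).

\bibitem{Schuett} M. Sch\"utt, \emph{New examples of modular rigid
Calabi--Yau threefolds}, Collect. Math. \textbf{55} (2004).

\bibitem{Voight} J. Voight, \emph{Quaternion algebras}, Graduate Texts
in Mathematics 288, Springer, 2021.

\end{thebibliography}
\end{document}
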